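\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Simple N=6 and N=5 3-algebras of arbitrary dimension\\ with non-prime gauge algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}
\def\O{\mathcal{O}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\Der{\operatorname{Der}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple $N=6$ 3-algebras whose gauge Lie algebra has two commuting
non-central ideals, with no assumption on dimension, growth or topology, over any
field of characteristic not $2$ or $3$. Each comes either from a simple
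associative algebra or from a Poisson or contact bracket on a line bundle.
We also prove that a simple $N=5$ 3-algebra whose gauge algebra has two commuting
ideals, neither of Clifford type, comes from a simple associative superalgebra
with superinvolution. This characterizes the Lie superalgebras of types $sl$ and
$osp$ in arbitrary dimension.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The matter fields of a three-dimensional Chern--Simons theory with $N=6$ or $N=5$
supersymmetry take values in a 3-algebra \cite{BL}, \cite{BB}. The operators
$[a,b,\cdot\,]$ span a Lie algebra, the \emph{gauge algebra}. The basic $N=6$
example underlies the ABJM theory \cite{ABJM}. It is the space of rectangular
matrices with the bracket $ab^*c-cb^*a$, and its gauge algebra has two commuting
ideals, given by left and right multiplications.

The known classifications all need a finiteness assumption. In finite dimension
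and characteristic zero they go back to Kac \cite{K} and to Faulkner and Ferrar
\cite{FF}; see \cite{ST}, \cite{P} for the physical setting. Cantarini and Kac
\cite{CK} classified the simple linearly compact $N=6$ 3-algebras over
$\mathbb C$, using the list of simple linearly compact Lie superalgebras. Their
result does not reach the ABJM bracket on an infinite-dimensional simple algebra,
such as a Weyl algebra or a quantum torus, or Poisson algebras in infinitely many
variables. In arbitrary dimension one would like an analogue of Zelmanov's theorem
on simple Jordan algebras \cite{Z}. The recent work of Shestakov and Zelmanov
\cite{SZ} on Jordan superalgebras uses a unit, idempotents and spectra of even
elements. An $N=6$ 3-algebra is a purely odd Jordan object and has none of these.

In this paper we show that two commuting ideals of the gauge algebra are enough to
determine the 3-algebra. Theorem \ref{main} lists all simple $N=6$ 3-algebras
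whose gauge algebra has two commuting non-central ideals. The list has three
families. One is the ABJM bracket over a simple associative algebra with
involution. The second is also associative, but is defined by an automorphism
exchanging the two ideals; over an algebraically closed field it has no
finite-dimensional members. The third is defined by Poisson and contact brackets on
line bundles. The hypothesis holds whenever the gauge algebra is a direct sum of two
non-abelian ideals. It also holds for the main series $A^3(m,n;t)$, $A^3(m,n;st)$
($m,n\ge2$) and $P^3(m;\varphi)$ of \cite{CK}.

Theorem \ref{five} is the corresponding result for $N=5$. It implies that a simple
Lie superalgebra of any dimension, with completely reducible odd part and with two
commuting ideals in the even part, comes from a simple associative superalgebra,
provided that neither ideal satisfies one explicit cubic identity
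(Corollary \ref{super}). This identity holds for the ideal $sl_2$ in
$D(2,1;\alpha)$, $G(3)$ and $F(4)$, so the proviso is necessary.

We do not classify the simple $N=6$ 3-algebras in which no two non-central ideals
of the gauge algebra commute. The algebras $C^3(2n)$, $S^3(\varphi)$,
$W^3(\varphi)$ and $SW^3(a)$ of \cite{CK} are of this kind.

The proofs use no classification theorem. If the two ideals are non-abelian, the
3-bracket splits uniquely into pieces, according to which argument each ideal can
be pulled out of. The uniqueness forces these pieces to be associative. For tensor
decompositions of finite-dimensional triple systems, studied by other means, see
\cite{BEM}, \cite{E}. If one of the ideals is abelian, it generates an algebra of
functions for which the 3-bracket is a differential operator, and we determine its
symbol. The alternative that appears here, rank one or a linear anchor, is familiar
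from Kirillov's local Lie algebras \cite{Ki}, \cite{G}.

Section 1 contains the examples and the main theorem, which is proved in
Sections 2--5. Section 6 treats $N=5$.

The base field $\F$ is arbitrary of characteristic not $2$ or $3$.
Characteristic $3$ is excluded only for the sake of Proposition \ref{conj}(b).

\section{Examples of $\mathbf{N=6}$ 3-algebras}

\begin{definition}\em
An \emph{$N=6$ 3-algebra} is a vector space $T$ with a trilinear bracket such that
\[
[a,b,c]=-[c,b,a],\qquad
[u,v,[a,b,c]]=[[u,v,a],b,c]-[a,[v,u,b],c]+[a,b,[u,v,c]].
\]
Its \emph{gauge algebra} is the span of the operators $[u,v,\cdot\,]$. As in
\cite{CK}, $T$ is \emph{simple} if the bracket is non-zero and the gauge algebra
acts irreducibly. A Lie algebra is \emph{centrally prime} if $[I,I']\ne0$ for all
non-central ideals $I,I'$, the case $I=I'$ included.
\end{definition}

A \emph{Morita algebra} is an associative algebra
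$R=\bigoplus_{i,j=1}^2R_{ij}$, not necessarily unital, with
$R_{ij}R_{kl}\subset\delta_{jk}R_{il}$ and $R_{12}\neq0$. We call it
\emph{admissible} if $R$ is simple and neither $R_{11}$ nor $R_{22}$ is commutative.

\begin{example}\em
Let $*$ be an involution of a Morita algebra $R$ with $R_{ij}^*=R_{ji}$. We denote
by $A^3(R,*)$ the space $R_{12}$ with the bracket
\[ [a,b,c]=ab^*c-cb^*a. \]
\end{example}

\begin{example}\em
Let $\theta$ be an automorphism of a Morita algebra $R$ which interchanges $R_{12}$
and $R_{21}$ and satisfies $\theta^2=-1$ on both. We denote by $B^3(R,\theta)$ the
space $R_{12}$ with the bracket
\[ [a,b,c]=a\theta(b)c-c\theta(b)a. \]
For instance, let $A$ be generated by $u^{\pm1},v^{\pm1}$ with $uv=q^2vu$, where
$q\in\F^\times$ is not a root of unity. Define an automorphism of $A$ by
$\varphi(u)=-u$, $\varphi(v)=qv$. On $R=\mathrm{Mat}_2(A)$ let $\theta$ send
$a\in R_{12}$ to $\varphi(a)u\in R_{21}$, and $w\in R_{21}$ to
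$u^{-1}\varphi(w)\in R_{12}$. Since $\varphi^2$ is conjugation by $u$, we have
$\theta^2=-1$ on these spaces. This gives the bracket
$a\varphi(b)uc-c\varphi(b)ua$ on $A$.

No such $\theta$ exists for $R=\mathrm{Mat}_n(\F)$. It would be conjugation by an
off-diagonal matrix $g$ with $g_{12}g_{21}=c$ and $g_{21}g_{12}=-c$ for a scalar
$c\ne0$, which is impossible.
\end{example}

Let $\O$ be a unital commutative associative algebra. By a \emph{local Lie algebra}
over $\O$ we mean an $\O$-module $E$ with an $\F$-bilinear Lie bracket and a Lie
algebra homomorphism $X:E\to\Der\O$, such that
\[
\{e,fe'\}=f\{e,e'\}+X_e(f)e',\qquad X_{fe}(f)=fX_e(f)\qquad(f\in\O).
\]
We call it \emph{admissible} if $X\ne0$, the only $X_E$-stable ideals of $\O$ are
$0$ and $\O$, and either $E$ is an invertible $\O$-module or $X$ is $\O$-linear and
injective. Any simple Poisson algebra $E=\O$ with non-zero bracket is an example.

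\begin{example}\label{Pex}\em
Let $f\mapsto\bar f$ be an automorphism of $\O$ with square $1$. Let $T$ be an
invertible $\O$-module, and $\bar T=\{\bar b\}$ its twist by this automorphism.
Suppose that $E=T\otimes_\O\bar T$ is a local Lie algebra, and that
$a\otimes\bar b\mapsto-b\otimes\bar a$ preserves its bracket. There is a unique
3-bracket on $T$ with
\[ [a,b,c]\otimes\bar b=\{a\otimes\bar b,\;c\otimes\bar b\}. \]
We denote this 3-algebra by $P^3(T)$. If $T=\O$ and $D=\{1,\cdot\}$, then
\[
[f,g,h]=\{f,\bar g\}h+\{f,h\}\bar g+f\{\bar g,h\}+D(f)\bar gh-f\bar gD(h).
\]
Up to sign, this is the bracket attached in \cite{CK} to a generalised Poisson
algebra.
\end{example}

\begin{theorem}\label{main}
The simple $N=6$ 3-algebras whose gauge algebra is not centrally prime are precisely
the following:

(a) $A^3(R,*)$ and $B^3(R,\theta)$, where $R$ is admissible;

(b) $P^3(T)$, where $T\otimes_\O\bar T$ is admissible.
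\end{theorem}

{\bf Proof.} By Section 2, these 3-algebras correspond to pairs $(V,\sigma)$, where
$V$ is a simple anti-Jordan pair whose gauge algebra is not centrally prime, and
$\sigma$ is a graded conjugation. Theorem \ref{pairs} lists such $V$, and
Proposition \ref{conj} describes $\sigma$. Conversely, in (a) define $\sigma$ to be
$\theta$, or to be $*$ on $R_{12}$ and $-*$ on $R_{21}$. In (b) put
$\sigma(a)=\bar a$, $\sigma(\bar a)=-a$. These are graded conjugations of the pairs
of Examples \ref{VR} and \ref{VE}; in case (b) this follows from (\ref{det}).
Those pairs have the required properties by Proposition \ref{converse}.
\hfill$\Box$

\section{Anti-Jordan pairs}

An \emph{anti-Jordan pair} \cite{FF} is a pair of spaces $V=(V^+,V^-)$ with
trilinear products $\{x,y,z\}\in V^\pm$, for $x,z\in V^\pm$ and $y\in V^\mp$,
subject to two conditions. First, $\{x,y,z\}=-\{z,y,x\}$. Second, for $a\in V^+$
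and $w\in V^-$, the pair of operators
\[ D(a,w)=(\{a,w,\cdot\,\},\{w,a,\cdot\,\}) \]
is a derivation of both products. The span $L$ of these operators is the
\emph{gauge algebra} of $V$. For $Y\in L$ we have
\[ [Y,D(a,w)]=D(Ya,w)+D(a,Yw). \]
Setting $[a,w]=D(a,w)$ makes $V^-\oplus L\oplus V^+$ a Lie superalgebra with a short
consistent grading. The \emph{opposite} pair is $(V^-,V^+)$. We call $V$
\emph{simple} if both products are non-zero and $V^\pm$ are irreducible $L$-modules.

A \emph{graded conjugation} of $V$ consists of linear maps $\sigma:V^\pm\to V^\mp$
with $\sigma^2=-1$ and $\sigma\{x,y,z\}=\{\sigma x,\sigma y,\sigma z\}$. In this case
$[a,b,c]=\{a,\sigma b,c\}$ is an $N=6$ bracket on $V^+$. Every $N=6$ 3-algebra $T$
arises in this way: take $V^\pm=T$, with the products $\pm[\cdot,\cdot,\cdot]$ and
with $\sigma=\pm1$ on $V^\pm$. This is Palmkvist's construction \cite{P}, \cite{CK}.
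Clearly $T$ is simple if and only if $V$ is. The next lemma shows that their gauge
algebras then coincide.

\begin{lemma}\label{faithful}
If $V$ is simple, then $L$ acts faithfully on each of $V^\pm$. If $J$ is a non-zero
ideal of $L$, then $JV^\pm=V^\pm$, and $J$ kills no non-zero vector of $V^\pm$.
\end{lemma}
{\bf Proof.} The vectors $w\in V^-$ with $\{V^+,w,V^+\}=0$ form a proper submodule,
which is therefore zero. If $Y\in L$ kills $V^+$, then $YV^-$ lies in this
submodule, so $Y=0$. The same holds with the signs reversed. Finally, $JV^\pm$ and
the spaces of $J$-invariants are submodules.
\hfill$\Box$

\begin{example}\label{VR}\em
A Morita algebra $R$ gives the pair $V(R)=(R_{12},R_{21})$, with
$\{x,y,z\}=xyz-zyx$. Here $D(a,w)=\ad(aw+wa)$.
\end{example}

\begin{example}\label{VE}\em
Let $E$ be a local Lie algebra and $P$ an invertible $\O$-module. Put $V^-=P$ and
$V^+=E\otimes_\O P^{-1}$. Then $E=V^+\otimes_\O V^-$, and we write $aw$ for
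$a\otimes w$. If $P=\O$, define, for $a,b\in E$ and $g,k\in\O$,
\begin{equation}\label{local}
\{a,g,b\}=g\{a,b\}+X_a(g)b-X_b(g)a,\qquad \{g,a,k\}=X_{ga}(k)-X_a(g)k.
\end{equation}
The expression $\pi_e(f,g)=X_{fe}(g)-fX_e(g)$ is a skew-symmetric biderivation.
Expanding $\{fa,gb\}$ in two ways gives $\pi_a(f,g)b=\pi_b(f,g)a$. It follows that
both products are skew-symmetric in their outer arguments. It also follows that, for
a unit $u$, the substitution $(a,b,g,k)\mapsto(ua,ub,g/u,k/u)$ multiplies the first
product by $u$ and the second by $u^{-1}$. The bracket and $X$ are differential
operators, so they extend to localizations of $\O$. Hence (\ref{local}) defines
products for any $P$.

In the trivialization (\ref{local}), $D(a,g)$ acts as $\ad(ga)+X_a(g)$ on $V^+$ and as
$X_{ga}-X_a(g)$ on $V^-$. Thus $D(a,w)$ acts on $E$ as $\ad(aw)$, and it is an
infinitesimal automorphism of the data $(\O,E,P)$. It is therefore a derivation of
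the products, and we obtain an anti-Jordan pair $V(E,P)$. In it,
\begin{equation}\label{det}
\{a,w,b\}w'+b\{w,a,w'\}=\{aw,bw'\},\qquad \{a,w,b\}w=\{aw,bw\}.
\end{equation}

If $E$ is a faithful module, these identities determine both products. Indeed,
suppose that $F:P\to V^+$ is $\F$-linear and $F(w)w=0$ for all $w$. Then
$F(w)w'=-F(w')w$, so $F$ is $\O$-linear. As $P$ has rank one, we also have
$F(w)w'=F(w')w$, and $F=0$. So the second identity determines the product on $V^+$,
and the first then determines the product on $V^-$.
\end{example}

We shall use the following theorem of Herstein \cite[Chapter 1]{H}. \emph{If $A$ is
a simple non-commutative associative algebra, then the Lie algebra $[A,A]$ is
perfect and generates $A$, and its proper ideals are central in $A$.}

\begin{proposition}\label{converse}
If $R$ and $E$ are admissible, then $V(R)$ and $V(E,P)$ are simple, and their gauge
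algebras are not centrally prime.
\end{proposition}
{\bf Proof.} Since $R$ is simple, $R_{11}=R_{12}R_{21}$ and $R_{22}=R_{21}R_{12}$ are
simple, and $R_{12}$, $R_{21}$ are irreducible bimodules over them. We have
\[ D(awa',w')-D(a,wa'w')=\ad[w'a,wa']. \]
So $L$ contains $\ad[R_{22},R_{22}]$, and likewise $\ad[R_{11},R_{11}]$. These are
commuting non-abelian ideals. By Herstein's theorem, every $L$-submodule of $V^\pm$
is a sub-bimodule. Hence $V(R)$ is simple.

In $V(E,P)$, formulas (\ref{local}) show that $D(fa,w)-D(a,fw)$ acts on $V^\pm$ as
multiplication by $\mp X_{aw}(f)$. These elements span an abelian ideal $I$. Let $S$
be the unital subalgebra of $\O$ generated by $X_E(\O)$. For $u\in S$ we have
$X_e(u)f=X_e(uf)-uX_e(f)\in S$. So $S$ contains the stable ideal generated by
$X_E(S)$. If this ideal were zero, then $0=X_e^2(f^2)=2X_e(f)^2$ for all $e,f$, and
$X_E(\O)$ would generate a non-zero stable nil ideal. This is impossible. Therefore
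$S=\O$, the ideal $I$ is not central, and all $L$-submodules of $V^\pm$ are
$\O$-submodules.

If $V^\pm$ is invertible, its submodules correspond to stable ideals, so it is
irreducible. It remains to consider $V^+$ when $X$ is injective. Let $N\subset V^+$
be a non-zero submodule. For $n\in N$ the element
$X_{nw}(f)b=\{n,w,fb\}-f\{n,w,b\}$ lies in $N$, by skew-symmetry. The functions
$X_{nw}(f)$ generate a non-zero stable ideal, so $N=V^+$.
\hfill$\Box$

\begin{theorem}\label{pairs}
Let $V$ be a simple anti-Jordan pair whose gauge algebra is not centrally prime.
Then $V$ or its opposite is isomorphic to $V(R)$ or to $V(E,P)$, with $R$ or $E$
admissible.
\end{theorem}
{\bf Proof.} Take two commuting non-central ideals. If both are non-abelian, apply
Proposition \ref{assoc}. Otherwise apply Proposition \ref{abelian}.
\hfill$\Box$

\medskip
Theorem \ref{pairs} also applies to the complex 3-algebras used in physics, whose
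bracket is antilinear in the middle argument. For these one takes $V^-$ to be the
complex conjugate of $V^+$.

\section{Commuting non-abelian ideals}

Let $J$ be an ideal of $L$. A multilinear map $F$ between $L$-modules is
\emph{$J$-linear in $x$} if $F(\dots,jx,\dots)=jF(\dots,x,\dots)$ for all $j\in J$.
It is \emph{$J$-balanced in $x,y$} if
\[ F(\dots,jx,\dots,y,\dots)+F(\dots,x,\dots,jy,\dots)=0\qquad(j\in J). \]
The natural action of $L$ on multilinear maps preserves both properties. An
$L$-invariant trilinear map is $J$-linear in one argument if and only if it is
$J$-balanced in the other two.

\begin{lemma}\label{unique}
Let $V$ be simple, $J$ a non-abelian ideal of $L$, and $F$ a multilinear map with
arguments and values in $V^\pm$. If $F$ is $J$-linear in two different arguments,
or $J$-balanced both in $x,y$ and in $x,z$, then $F=0$.
\end{lemma}
{\bf Proof.} In the first case $jj'F(x,y)=F(jx,j'y)=j'jF(x,y)$. In the second,
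$F(jj'x,y,z)=F(x,jy,j'z)=F(j'jx,y,z)$. Apply Lemma \ref{faithful} to $[J,J]$.
\hfill$\Box$

\begin{proposition}\label{assoc}
If $V$ is simple and $L$ has commuting non-abelian ideals $I,I'$, then
$V\cong V(R)$ with $R$ admissible.
\end{proposition}
{\bf Proof.} \emph{Step 1: the product.} For $i\in I$ and a trilinear map
$F:V^+\times V^-\times V^+\to V^+$, put
\[
(P_iF)(a,w,b)=F(ia,w,b)+F(a,iw,b),\qquad (Q_iF)(a,w,b)=F(a,w,ib)+F(a,iw,b).
\]
These operators preserve $I'$-linearity in $a$ and in $b$. They satisfy
\begin{equation}\label{PQ}
(Q_kP_i-P_iQ_k)F(a,w,b)=F(a,[i,k]w,b).
\end{equation}
Let $F$ be the product of the pair. Then $P_iF=[i,D(a,w)]b$ is $I'$-linear in $b$,
and $Q_kF=-[k,D(b,w)]a$ is $I'$-linear in $a$. Since $[I,I]V^-=V^-$, (\ref{PQ})
shows that for every $w$ the map $\{a,w,b\}$ is the sum of a map $I'$-linear in $b$
and a map $I'$-linear in $a$. This decomposition is unique by Lemma \ref{unique}.
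Together with skew-symmetry, it gives a unique trilinear product $awb$, $I'$-linear
in $b$, such that
\[ \{a,w,b\}=awb-bwa. \]
By uniqueness this product is $L$-invariant. Hence it is $I'$-balanced in $a,w$.

Now apply $P_i$ to the last formula. The left side and the first term on the right
remain $I'$-linear in $b$. So the result of applying $P_i$ to $bwa$ is $I'$-linear in
both $a$ and $b$, and it vanishes. This says that $awb$ is $I$-balanced in $w,b$,
hence $I$-linear in $a$.

The same argument for the opposite pair, with $I$ and $I'$ interchanged, gives an
invariant product $waw'$ on $V^-$. It is $I$-linear in $w'$ and $I'$-linear in $w$,
and $\{w,a,w'\}=waw'-w'aw$.

\emph{Step 2: associativity.} Write $\lambda(a,w)b=awb$ and $\rho(w,a)b=bwa$. Then
$D(a,w)=\lambda(a,w)-\rho(w,a)$ on $V^+$, and every $\rho(w,a)$ commutes with $I$.
Thus $[i,\lambda(a,w)]=[i,D(a,w)]$ acts as an element of $I$.

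Fix $r=\rho(w',c)$. The map $[r,\lambda(a,w)]b$ is $I$-linear in $a$, since $r$
commutes with $I$. It is $I$-linear in $b$, since $r$ commutes with $i$ and with
$[i,\lambda(a,w)]$. So it vanishes, and
\begin{equation}\label{as1}
(awb)w'c=aw(bw'c).
\end{equation}
Next, write out the invariance of $awb$ under $D(u,v)$, and cancel terms by
(\ref{as1}). What remains says that
\[ G(a,v,u,w,b)=a(vuw)b-(avu)wb \]
is symmetric in $v,w$. Both terms of $G$ are $I'$-balanced in $a,v$. By symmetry,
$G$ is also $I'$-balanced in $a,w$. Lemma \ref{unique} gives $G=0$, that is,
\begin{equation}\label{as2}
a(vuw)b=(avu)wb.
\end{equation}
The same laws hold on $V^-$.

\emph{Step 3: the algebra.} Let $R_{12}=V^+$ and $R_{21}=V^-$. Let $R_{11}$ be the
span of the pairs of operators $(b\mapsto awb,\ w'\mapsto w'aw)$, and $R_{22}$ the
span of the pairs $(b\mapsto bwa,\ w'\mapsto waw')$. By (\ref{as1}) and (\ref{as2}),
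their direct sum $R$ is a Morita algebra, the standard envelope \cite{L}, and
$V=V(R)$.

The elements of $V^\pm$ that annihilate either triple product in a given position
form a proper submodule, so there are none except $0$. Consequently, multiplying a
non-zero element of $R$ on both sides by suitable elements, we obtain a non-zero
element of $V^+$. A non-zero ideal of $R$ therefore meets $V^+$ in a non-zero
$L$-submodule. So it contains $V^+$, then $V^-=V^-V^+V^-$, and then all of $R$. Thus
$R$ is simple.

If $R_{11}$ were commutative, it would be a field, whose identity acts as $1$ on
$V^+$. Since $i\lambda(a,w)=\lambda(ia,w)$, the ideal $I$ would act on $V^+$ by
elements of $R_{11}$, and would be abelian. The same applies to $R_{22}$ and $I'$.
\hfill$\Box$

\section{Abelian ideals}

\begin{proposition}\label{abelian}
If $V$ is simple and $L$ has a non-central abelian ideal $I$, then $V$ or its
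opposite is isomorphic to $V(E,P)$ with $E$ admissible. Here $\O$ is the unital
subalgebra of $\End V^+\times\End V^-$ generated by the elements
$\hat\imath=(i|_{V^+},-i|_{V^-})$, $i\in I$.
\end{proposition}
{\bf Proof.} \emph{Step 1: the symbol.} The algebra $\O$ is commutative, and $L$ acts
on it by commutators. This action is non-trivial, as $I$ is not central. The element
\begin{equation}\label{ia}
D(\hat\imath a,w)-D(a,\hat\imath w)=[i,D(a,w)]
\end{equation}
lies in $I$, so it acts trivially on $\O$. Hence $X_{aw}(f)=[D(a,w),f]$ defines a
non-zero $L$-equivariant map $X$ from $E=V^+\otimes_\O V^-$ to $\Der\O$. We have
\begin{equation}\label{leib}
\{a,w,fb\}=f\{a,w,b\}+X_{aw}(f)b,\qquad \{fa,w,b\}=f\{a,w,b\}-X_{bw}(f)a,
\end{equation}
and similarly on $V^-$. Put $\pi_e(f,g)=X_{fe}(g)-fX_e(g)$. Expanding $\{fa,w,gb\}$
and $\{fw,a,gw'\}$ in two ways, we get
\begin{equation}\label{pi}
\pi_{aw}(f,g)\,b=-\pi_{bw}(g,f)\,a,\qquad \pi_{aw}(f,g)\,w'=-\pi_{aw'}(g,f)\,w.
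\end{equation}

The annihilator of $V^-$ in $\O$ is a stable ideal. If it were non-zero, it would map
$V^+$ onto itself, forcing $E=0$. So $V^-$ is a faithful $\O$-module, and so is $V^+$.
Therefore $\mathfrak aV^\pm=V^\pm$ for every non-zero stable ideal $\mathfrak a$.
Also, (\ref{pi}) now shows that $\pi_e$ is $\O$-linear in $e$.

\emph{Step 2: $\O$ has no stable ideals except $0$ and $\O$.} Let $\mathfrak a\ne0$
be a stable ideal. Then $E=\mathfrak aE$, so all values of $\pi$ lie in
$\mathfrak a$. For $f\in\mathfrak a$ we get
$X_{fe}(g)=fX_e(g)+\pi_e(f,g)\in\mathfrak a$. Thus $\mathfrak a$ contains the ideal
$\mathfrak r$ generated by $X_E(\O)$. So $\mathfrak r$ is the least non-zero stable
ideal, and $\mathfrak r=\mathfrak r^2$ because $\mathfrak r^2V^+=V^+$.

We show that $\mathfrak r=\O$; compare Posner \cite{Po}. Take
$0\ne u\in\mathfrak r$. The derivatives $Y_1\cdots Y_n(u)$, with $Y_s\in L$,
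generate $\mathfrak r$. So $u$ is an $\O$-combination of products of two derivatives
of $u$. Only finitely many $Y_s$ occur in this expression, and we use only these
from now on. Let $C$ bound the total order of the products.

Differentiating the expression, we write any derivative of order $n$ as a combination
of products of two derivatives, of total order at most $n+C$. Doing this twice, we
write any derivative of order at most $2C$ as a combination of products of three
derivatives, of total order at most $4C$. Two of the three factors then have order
at most $2C$. Hence the finitely generated ideal $\mathfrak b\subset\mathfrak r$,
generated by the derivatives of order at most $2C$, satisfies
$\mathfrak b=\mathfrak b^2$. It is therefore generated by an idempotent. Derivations
kill idempotents, so $\mathfrak b$ is stable. Then $\mathfrak bV^\pm=V^\pm$, and the
idempotent is $1$.

\emph{Step 3: the case $\pi\ne0$.} The values of $\pi$ generate a stable ideal, so
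$1=\sum_s\pi_{a_sw_s}(f_s,g_s)$. By (\ref{pi}),
\[ b=-\sum_s\pi_{bw_s}(g_s,f_s)\,a_s\qquad(b\in V^+). \]
So $V^+$ is finitely generated and projective. At any prime ideal one of the
functions $\pi_{a_sw_s}(f_s,g_s)$ is a unit, and by (\ref{pi}) the corresponding
$a_s$ is a free generator there. Thus $V^+$ is invertible. So is $V^-$, and hence $E$.
Taking $b=a=a_s$ in (\ref{pi}), we see that $\pi$ is skew-symmetric in $f,g$.

Thus $\pi$ is skew-symmetric whether or not it is zero. Equivalently,
$X_{fe}(g)+X_{ge}(f)=X_e(fg)$. It follows that for all $f\in\O$,
\begin{equation}\label{diff}
D(fa,w)-D(a,fw)\quad\text{acts on $V^\pm$ as}\quad\mp X_{aw}(f).
\end{equation}
Indeed, this holds for $f=\hat\imath$ by (\ref{ia}), and it passes to products by the
preceding identity.

\emph{Step 4: the case $\pi=0$.} Now the forms $\beta_f(a,w)=X_{aw}(f)$ are
$\O$-bilinear. In the identity
\[ [X_{aw},X_{bw'}]=X_{\{a,w,b\}w'}+X_{b\{w,a,w'\}} \]
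replace $a$ by $fa$, and subtract $f$ times the original identity. By (\ref{leib})
and (\ref{diff}),
\[ \{w,fa,w'\}=f\{w,a,w'\}-X_{aw'}(f)w+X_{aw}(f)w'. \]
Evaluating on $g\in\O$, we obtain
\[
\beta_f(a,w)\beta_g(b,w')+\beta_f(b,w')\beta_g(a,w)
=\beta_f(a,w')\beta_g(b,w)+\beta_f(b,w)\beta_g(a,w').
\]
Reduce modulo a maximal ideal $\mathfrak m$. The identity says that every linear
combination of the reduced forms has rank at most one. The forms in such a linear
space have a common left factor or a common right factor. Passing to the opposite
pair if necessary, we may assume that the common factor is a function of $w$. Then
the elements
\[ \beta_f(a,w)\beta_g(b,w')-\beta_f(a,w')\beta_g(b,w) \]
lie in $\mathfrak m$. They generate a stable ideal, so they vanish.

The common kernel in $V^-$ of the forms $\beta_g(b,\cdot)$ is a proper submodule,
hence zero. We conclude that $\beta_f(a,w)w'=\beta_f(a,w')w$. The values of the
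$\beta_f$ generate $\O$, so $V^-$ is invertible, as in Step 3. The kernel of $X$ is
then $N\otimes_\O V^-$ for a proper $L$-submodule $N$ of $V^+$. So $X$ is injective.

\emph{Step 5: the bracket.} In both cases $P=V^-$ is invertible. The Lie algebra $L$
acts on $E$, and by (\ref{diff}) the formula $\{aw,e\}=D(a,w)e$ defines a bracket on
$E$. This bracket is $L$-invariant. Hence $\{e,\cdot\}$ is a derivation of it, and
$X_{\{e,e'\}}=[X_e,X_{e'}]$. The Leibniz rule and (\ref{det}) hold by construction.

It remains to show that $c(e,e')=\{e,e'\}+\{e',e\}$ vanishes. As
$\{aw,bw\}=\{a,w,b\}w$ is skew-symmetric in $a,b$, we have $c(aw,bw)=0$. Therefore
\[ c(aw,bw')=-c(aw',bw). \]
Using this twice, we get $c(faw,bw')=-c(aw',fbw)=c(aw,fbw')$. So $c$ factors through
$E\otimes_\O E$. There $aw\otimes bw'=aw'\otimes bw$, since $P$ is invertible. Thus
$c=-c$, and $c=0$. So $E$ is an admissible local Lie algebra, and $V=V(E,P)$ by
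(\ref{det}).
\hfill$\Box$

\section{Classification of graded conjugations}

A graded conjugation $\sigma$ acts on $L$ by $Y\mapsto Y^\sigma=\sigma Y\sigma^{-1}$.

\begin{proposition}\label{conj}
Let $\sigma$ be a graded conjugation of a simple pair $V$, and let $T$ be the
corresponding $N=6$ 3-algebra.

(a) If $V=V(R)$ with $R$ admissible, then $T$ is of the form $A^3(R,*)$ or
$B^3(R,\theta)$.

(b) If $L$ has a non-central abelian ideal, then $T$ is of the form $P^3(T)$, with
$T\otimes_\O\bar T$ admissible.
\end{proposition}
{\bf Proof.} (a) Let $I=\ad[R_{11},R_{11}]$ and $I'=\ad[R_{22},R_{22}]$. By Herstein's
theorem, $[I^\sigma,I]$ either equals $I$ or comes from the centre of $R_{11}$. In
the latter case it is central in $L$. The same holds for $[I^\sigma,I']$. If both
were central, then $I^\sigma=[I^\sigma,I^\sigma]$ would commute with $I$ and $I'$. It
would then commute with the algebras they generate, and hence with $L$. This is
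false. So $I^\sigma$ contains $I$ or $I'$.

On $V^+$ consider the product
\[ m(a,w,b)=\sigma\big(\sigma^{-1}(a)\,\sigma^{-1}(w)\,\sigma^{-1}(b)\big). \]
It is $I^\sigma$-linear in $b$, and $m(a,w,b)-m(b,w,a)=\{a,w,b\}$. We now use
Lemma \ref{unique} and $\sigma^2=-1$.

If $I'\subset I^\sigma$, then $m(a,w,b)=awb$. So
$\sigma(xyz)=\sigma(x)\sigma(y)\sigma(z)$ on both $V^\pm$, and $\sigma$ extends to an
automorphism $\theta$ of $R$.

If $I\subset I^\sigma$, then $m(a,w,b)=-bwa$. So
$\sigma(xyz)=-\sigma(z)\sigma(y)\sigma(x)$, and the map equal to $\pm\sigma$ on
$V^\pm$ extends to an involution $*$ of $R$.

Both extensions are well defined because $R_{11}$ and $R_{22}$ act faithfully on
$V^\pm$.

(b) We first find a $\sigma$-stable non-central abelian ideal. Start with any
non-central abelian ideal, and form $\O$ as in Proposition \ref{abelian}. Let $I$
consist of all elements of $L$ which act on $V^\pm$ as $\pm f$, for some $f\in\O$.
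This is a non-central abelian ideal. Viewed inside $\O$, it contains $X_E(\O)$, by
(\ref{diff}). Put $J=[I,I^\sigma]$. If $J=0$, take $I+I^\sigma$. If $J$ is
non-central, take $J$.

Suppose that $J$ is central and non-zero. Choose $Y\in I^\sigma$ and $u\in I$ with
$Y(u)\ne0$. The functions in $Y(I)$ are killed by $L$, so $Y(u)$ generates a stable
ideal and is invertible. The derivation $\partial=Y(u)^{-1}Y$ of $\O$ satisfies
$\partial u=1$ and $\partial^2I=0$. For $v=X_e(u)$, the functions $v$,
$2uv=X_e(u^2)$ and $3u^2v=X_e(u^3)$ lie in $I$. From
$\partial^2v=\partial^2(uv)=0$ we get $\partial v=0$. Then $\partial^2(u^2v)=0$
gives $v=0$. So $L$ kills $u$, a contradiction.

Now apply Proposition \ref{abelian} to a $\sigma$-stable ideal. Conjugation by
$\sigma$ induces an automorphism $f\mapsto\bar f$ of $\O$ with square $1$, and
$\sigma$ identifies $V^-$ with the twist $\bar T$ of $T=V^+$. One of $V^\pm$ is
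invertible, so both are. On $E$, the conjugation $\sigma$ induces the map
$a\otimes\bar b\mapsto-b\otimes\bar a$, and this map preserves the bracket. By
(\ref{det}), the 3-bracket is the one of Example \ref{Pex}.
\hfill$\Box$

\section{$N=5$ 3-algebras}

An \emph{$N=5$ 3-algebra} \cite{BB}, \cite{CK} is a space $M$ with a trilinear
bracket such that
\[ [a,b,c]=[b,a,c],\qquad [a,b,c]+[b,c,a]+[c,a,b]=0, \]
and such that all operators $D(a,b)=[a,b,\cdot\,]$ are derivations. These operators
span the gauge algebra $L$. Equivalently, $M$ is the odd part of a Lie superalgebra,
with the bracket $[[a,b],c]$. We call $M$ \emph{simple} if $L\ne0$ and $M$ is an
irreducible $L$-module.

\begin{example}\em
Regard a Morita algebra $R$ as a superalgebra with odd part $R_{12}\oplus R_{21}$.
Let $*$ be a superinvolution with $R_{ij}^*=R_{ji}$. The odd skew elements
$a-a^*$, $a\in R_{12}$, form an $N=5$ 3-algebra $K(R,*)$. For the simplicity of the
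associated Lie superalgebras, see \cite{GS}.
\end{example}

Write $k\circ i=ki+ik$. For an ideal $J$ of $L$, let $S(J)\subset\End M$ be the span
of the operators $[j,k\circ i]$, with $i,j,k\in J$. We say that $J$ is of
\emph{Clifford type} if $S(J)=0$. Abelian ideals are of Clifford type, and so is
$sl_2$ acting on a sum of two-dimensional modules. The space $S(J)$ is stable under
$\ad L$. So if $M$ is simple and $S(J)\ne0$, then $S(J)M=M$, and $S(J)$ kills no
non-zero vector.

\begin{theorem}\label{five}
Let $M$ be a simple $N=5$ 3-algebra whose gauge algebra has two commuting ideals
$I,I'$, neither of Clifford type. Then $M\cong K(R,*)$ for a simple Morita algebra $R$.
\end{theorem}

The following lemma replaces Lemma \ref{unique}.

\begin{lemma}\label{three}
Let a Lie algebra $J$ act on a vector space by three commuting representations
$j\mapsto j_1,j_2,j_3$. Suppose that $u_1+u_2+u_3=0$, and that
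$(j_\beta+j_\gamma)u_\alpha=0$ for all $j\in J$ and $\{\alpha,\beta,\gamma\}=\{1,2,3\}$.
Then $[j,k\circ i]_\beta\,u_\alpha=0$ for all $i,j,k\in J$ and all $\beta\ne\alpha$.
\end{lemma}
{\bf Proof.} By symmetry we may take $\alpha=2$, $\beta=1$. Apply $k_2+k_3$ to the
relation $(i_1+i_2)(u_1+u_2)=0$. Since $(k_2+k_3)u_1=0$ and $k_3u_2=-k_1u_2$, we get
\[ [k,i]_2\,u_1+(k_2i_2-i_1k_1+k_2i_1-i_2k_1)u_2=0. \]
Symmetrizing in $i,k$ gives $(k\circ i)_1u_2=(k\circ i)_2u_2$. Now apply $j_1+j_3$.
It kills the right side, and turns the left side into $[j,k\circ i]_1u_2$.
\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{five}.} Let $J$ be $I$ or $I'$. We say that a bilinear map
$B(b,c)\in M$ has \emph{$J$-type} $1$, $2$ or $3$ if it is, respectively,
$J$-balanced in $b,c$, $J$-linear in $b$, or $J$-linear in $c$. A trilinear map $F$
has a given type if all the maps $F(a,\cdot,\cdot)$ have that type.

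\emph{Step 1: the three types are linearly independent.} Suppose that
$B_1+B_2+B_3=0$, where $B_\alpha$ has $J$-type $\alpha$. Apply Lemma \ref{three} to the
actions of $J$ on the value and on the two arguments. It shows that $S(J)$ kills the
values of $B_2$ and $B_3$. Hence all $B_\alpha$ vanish.

\emph{Step 2: the product.} Let $\mathcal P$ be the span of the trilinear maps of
$I'$-types $1,2,3$. It is stable under the action of $I$ on each argument. For $i\in I$
the maps
\[ [i,D(b,c)]a,\qquad [i,D(c,a)]b,\qquad [i,D(a,b)]c \]
have $I'$-types $1$, $2$, $3$, since $I$ commutes with $I'$. So Lemma \ref{three}
applies, modulo $\mathcal P$, to the three terms of the identity
$[b,c,a]+[c,a,b]+[a,b,c]=0$ and to the actions of $I$ on the three arguments. It shows
that the map $[sa,b,c]$ lies in $\mathcal P$ for every $s\in S(I)$. Since $S(I)M=M$,
each bilinear map $[a,\cdot,\cdot\,]$ is a sum of maps of the three $I'$-types. By
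Step 1 we obtain a unique decomposition
\[ [a,b,c]=A_1(a,b,c)+A_2(a,b,c)+A_3(a,b,c), \]
where $A_\alpha$ is trilinear of $I'$-type $\alpha$.

By uniqueness the $A_\alpha$ are $L$-invariant. So $A_\alpha$ is $I'$-linear in its
$\alpha$-th argument and $I'$-balanced in the other two. In particular, permuting the
arguments permutes the types. Put $\langle a,b,c\rangle=-A_1(c,b,a)$. Comparing types
in the two symmetry axioms gives
\begin{equation}\label{four}
[a,b,c]=\langle a,b,c\rangle+\langle b,a,c\rangle-\langle c,b,a\rangle-\langle c,a,b\rangle.
\end{equation}

The map $[ia,b,c]+[a,ib,c]=[i,D(a,b)]c$ has $I'$-type $3$. Its component of type $1$
therefore vanishes, which says that $A_1$ is $I$-balanced in its first two arguments.
Thus $\langle a,b,c\rangle$ is $I$-linear in $a$ and $I$-balanced in $b,c$. It is also
$I'$-linear in $c$ and $I'$-balanced in $a,b$.

\emph{Step 3: associativity.} Put $\lambda(a,b)=\langle a,b,\cdot\,\rangle$ and
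$r=\langle\,\cdot\,,d,e\rangle$. The operators of the form $r$ commute with $I$. The
map $F(a,b,c)=[r,\lambda(a,b)]c$ has $I$-type $1$, and $F(b,a,c)$ has $I$-type $2$. By
(\ref{four}),
\[ [i,\lambda(a,b)+\lambda(b,a)]=[i,D(a,b)]\in I, \]
so $F(a,b,c)+F(b,a,c)$ has $I$-type $3$. By Step 1, $F=0$. That is,
\begin{equation}\label{as3}
\langle\langle a,b,c\rangle,d,e\rangle=\langle a,b,\langle c,d,e\rangle\rangle.
\end{equation}

Now fix $a,c$, and put
\[ G(u,v,b)=\langle a,\langle u,v,b\rangle,c\rangle+\langle a,b,\langle v,u,c\rangle\rangle. \]
Both terms are $I$-balanced in $v,b$. By (\ref{four}) and (\ref{as3}), the invariance
of $\langle a,b,c\rangle$ under $D(u,v)$ reads
\[ G(u,v,b)+G(v,u,b)-\big(G(b,u,v)+G(b,v,u)\big)=0. \]
The three summands are $I$-balanced in $v,b$, in $u,b$, and in $u,v$, respectively.
Lemma \ref{three} gives $G(u,S(I)M,b)=0$. Hence $G=0$, that is,
\begin{equation}\label{as4}
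\langle a,\langle u,v,b\rangle,c\rangle=-\langle a,b,\langle v,u,c\rangle\rangle.
\end{equation}

\emph{Step 4: the algebra.} Let $R_{12}=M$, and let $R_{21}=\{a'\}$ be a second copy
of $M$. Define
\[ ab'c=\langle a,b,c\rangle,\qquad a'bc'=-\langle c,b,a\rangle'. \]
By (\ref{as3}) and (\ref{as4}), these products satisfy (\ref{as1}) and (\ref{as2}) on
both spaces. Form $R$ as in Step 3 of Proposition \ref{assoc}. It is simple by the
argument given there, since by (\ref{four}) $L$ acts on $R_{12}$ through left and right
multiplications.

The map $a^*=-a'$, $(a')^*=-a$ satisfies $(xyz)^*=-z^*y^*x^*$ on odd elements, so it
extends to a superinvolution. The odd skew elements are the sums $a+a'$. The
$R_{12}$-component of $[[a+a',b+b'],c+c']$ is $ab'c+ba'c-cb'a-ca'b$, which is
(\ref{four}).
\hfill$\Box$

\begin{corollary}\label{super}
Let $\g$ be a simple Lie superalgebra, of any dimension, such that $\g_{\bar1}$ is a
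completely reducible $\g_{\bar0}$-module. Suppose that $\g_{\bar0}$ has two commuting
ideals, neither of Clifford type on $\g_{\bar1}$. Then there is a simple Morita
algebra $R$ such that $\g$ is the quotient of $K+[K,K]$ by its centre, where $K$ is
either $R_{12}\oplus R_{21}$ or $K(R,*)$. In particular, if $\dim\g<\infty$ and $\F$
is algebraically closed, then $\g$ is $psl(m|n)$ or $osp(m|2n)$.
\end{corollary}
{\bf Proof.} By simplicity, $\g_{\bar0}=[\g_{\bar1},\g_{\bar1}]$ acts faithfully on
$\g_{\bar1}$. If $\g_{\bar1}$ is irreducible, apply Theorem \ref{five}.

Otherwise $\g_{\bar1}=V^+\oplus V^-$, with non-zero submodules $V^\pm$. Let
$J=[V^+,V^+]$. By the Jacobi identity, $[J,V^-]\subset V^+\cap V^-=0$. So $J+[J,V^+]$
is a proper ideal, and $J=0$. Likewise $[V^-,V^-]=0$, and $V$ is an anti-Jordan pair.
A submodule $N\subset V^+$ generates the ideal $N+[N,V^-]+[[N,V^-],V^-]$, so $V^+$ is
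irreducible; the same holds for $V^-$. If $[\g_{\bar0},V^\pm]$ were zero, then
$\g_{\bar0}+V^\mp$ would be a proper ideal. Thus $V$ is simple, and
Proposition \ref{assoc} applies.

In the last case of the statement $R$ is a matrix superalgebra. A superinvolution of
it which preserves both diagonal blocks is orthosymplectic \cite{R}.
\hfill$\Box$

\begin{thebibliography}{ABJM}
\bibitem[ABJM]{ABJM} O. Aharony, O. Bergman, D. Jafferis, J. Maldacena, $N=6$
superconformal Chern--Simons-matter theories, M2-branes and their gravity duals,
JHEP 10 (2008), 091.
\bibitem[BB]{BB} J. Bagger, G. Bruhn, Three-algebras in $N=5,6$ superconformal
Chern--Simons theories: representations and relations, Phys. Rev. D 83 (2011), 025003.
\bibitem[BL]{BL} J. Bagger, N. Lambert, Three-algebras and $N=6$ Chern--Simons gauge
theories, Phys. Rev. D 79 (2009), 025002.
\bibitem[BEM]{BEM} P. Benito, A. Elduque, F. Mart\'{\i}n-Herce, Irreducible
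Lie--Yamaguti algebras, J. Pure Appl. Algebra 213 (2009), 795--808.
\bibitem[CK]{CK} N. Cantarini, V. G. Kac, Classification of linearly compact simple
$N=6$ 3-algebras, arXiv preprint, 2010.
\bibitem[E]{E} A. Elduque, New simple Lie superalgebras in characteristic 3,
J. Algebra 296 (2006), 196--233.
\bibitem[FF]{FF} J. R. Faulkner, J. C. Ferrar, Simple anti-Jordan pairs,
Comm. Algebra 8 (1980), 993--1013.
\bibitem[GS]{GS} C. G\'omez-Ambrosi, I. P. Shestakov, On the Lie structure of the skew
elements of a simple superalgebra with superinvolution, J. Algebra 208 (1998), 43--71.
\bibitem[G]{G} J. Grabowski, Quasi-derivations and QD-algebroids,
Rep. Math. Phys. 52 (2003), 445--451.
\bibitem[H]{H} I. N. Herstein, Topics in Ring Theory, University of Chicago Press, 1969.
\bibitem[K]{K} V. G. Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.
\bibitem[Ki]{Ki} A. A. Kirillov, Local Lie algebras, Russian Math. Surveys 31 (1976),
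no. 4, 55--75.
\bibitem[L]{L} O. Loos, Jordan Pairs, Lecture Notes in Math. 460, Springer, 1975.
\bibitem[P]{P} J. Palmkvist, Three-algebras, triple systems and 3-graded Lie
superalgebras, J. Phys. A 43 (2010), 015205.
\bibitem[Po]{Po} E. C. Posner, Differentiably simple rings,
Proc. Amer. Math. Soc. 11 (1960), 337--343.
\bibitem[R]{R} M. L. Racine, Primitive superalgebras with superinvolution,
J. Algebra 206 (1998), 588--614.
\bibitem[ST]{ST} M. Schnabl, Y. Tachikawa, Classification of $N=6$ superconformal
theories of ABJM type, JHEP 09 (2010), 103.
\bibitem[SZ]{SZ} I. Shestakov, E. Zelmanov, Simple unital Jordan superalgebras,
arXiv:2606.08354.
\bibitem[Z]{Z} E. I. Zelmanov, On prime Jordan algebras II,
Siberian Math. J. 24 (1983), 73--85.
\end{thebibliography}

\end{document}
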